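\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\sN{\mathsf N}\def\sQ{\mathsf Q}\def\V{\mathcal V}
\def\J{\mathcal J}\def\cH{\mathcal H}\def\cR{\mathcal R}\def\cC{\mathcal C}
\def\one{\mathbf 1}\def\vs{\varsigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Sharp smoothness thresholds for the semiparametric Bernstein--von Mises theorem in multivariate Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
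We study the posterior distribution of a linear functional of the parameters of a stationary multivariate Hawkes process, under histogram, spline and wavelet priors. Duverger and Rousseau (2026) obtained a Gaussian approximation, up to a bias, for $\beta$-H\"older interaction functions with $\beta>1/2$. We prove such an approximation in total variation for every $\beta>0$, with up to $T^{1-\epsilon}$ basis functions for an observation time $T$. For the background rates and the interaction matrix, we deduce the Bernstein--von Mises (BvM) property for all $\beta>1/3$ with a deterministic dimension, and for all $\beta\ge1/2$ with a rate-adaptive prior. No polished tail condition and no conjecture on Palm distributions is needed. For histogram priors, both thresholds are sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hawkes processes}

Let $N$ be a point process on $\R$ with marks in $[K]=\{1,\dots,K\}$. For $f=(\nu,\mathbf h)$, where $\nu\in\R^K$ and the functions $h_{l,k}$ vanish outside a known interval $[0,A]$, put
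\[
\lambda_t^k(f)=\nu_k+\sum_{l=1}^K\int_{[t-A,t)}h_{l,k}(t-u)\,dN^l_u .
\]
The linear Hawkes process \cite{Hawkes} has these intensities. Its most commonly reported summaries are the background rates $\nu_k$ and the interaction matrix $\rho_{l,k}=\int h_{l,k}$.

Posterior contraction in $L_1$ was proved in \cite{DRR,SRR}. Duverger and Rousseau \cite{DR} developed the efficiency theory and, following \cite{CR}, a semiparametric BvM theorem for random series priors with $J$ terms. Their Theorem 3.2 approximates the posterior of a functional by a mixture of shifted Gaussian laws. It has three limitations. First, it needs $J$ to be smaller than $\sqrt T$ by a power of $\log T$, and H\"older smoothness $\beta>1/2$. Second, the shift is shown to vanish only when $J$ is known to be large enough, which for adaptive priors is obtained from a polished tail condition. Third, the wavelet corollaries for $\beta>1$ are stated under a conjecture on second order Palm distributions.

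\subsection{Our contribution}

We consider the histogram and linear wavelet priors of \cite{DR}, and also spline priors.
\begin{enumerate}
\item The Gaussian approximation holds in total variation for every $\beta>0$ and for $J$ up to $T^{1-\epsilon}$ (Theorem \ref{main}). The bias contains a term of order $J/T$, which we compute for histograms. No change of variable condition or assumption on the least favourable direction is made.
\item For $\nu_k$ and $\rho_{l,k}$, the single choice $J\asymp\sqrt T/\log T$ gives the BvM property for every $\beta>1/3$ (Corollary \ref{det}). The reason is that for $\beta<1/2$ the approximation bias is $O(J^{-3\beta})$, whereas the Cauchy--Schwarz inequality only gives $O(J^{-2\beta})$.
\item Rate-adaptive priors have the BvM property for every $\beta\ge1/2$ (Theorem \ref{adapt}). For histograms this holds unless all the interaction functions are constant. For all our bases it holds without exception once the values $J<e^{\sqrt{\log T}}$ are removed from the prior.
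\item For histograms, the BvM property can fail at $\beta=1/3$ for every deterministic $J$ in the range of Theorem \ref{main}. For every $\beta<1/2$, adaptive credible intervals can have coverage tending to zero (Theorem \ref{sharp}).
\end{enumerate}

Biases caused by a random dimension were found in \cite{RR,CR}, and self-similarity is used to exclude them in \cite{Rockova}. The restriction $J^2\ll T$ is familiar from the parametric BvM theorem in growing dimension \cite{Katsevich}. Our Gaussian approximation uses Stein's method with a cutoff. This approach to semiparametric BvM theorems is due to Rosa \cite{Rosa}, who also identified prior-induced biases in white noise and histogram density models. The main work here is to localize the posterior in supremum norm when $J\gg\sqrt T$, and to find the exact order of the two bias terms.

Section \ref{sec:eff} introduces the information operators. Section \ref{sec:main} states the main results, and Section \ref{sec:reg} the regularity estimates behind them. A discussion follows in Section \ref{sec:disc}. Sections \ref{pf:eff} to \ref{sec:tech} contain the proofs, and the Appendix contains the Palm formula that they use.

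\subsection{Setup and notations}

We observe on $[-A,T]$ the stationary process with parameter $f^0=(\nu^0,\mathbf h^0)$ and law $\P_0$. The following is assumed throughout.

\begin{assumption}[S]
The $\nu_k^0$ are positive, the $h^0_{l,k}$ are nonnegative and belong to $C^\beta([0,A])$ for some $\beta>0$, and $\rho^0$ has spectral radius less than one.
\end{assumption}

We regard $f$ as a function on $\mathcal X=[K]\sqcup([K]^2\times[0,A])$. Counting measure on the first part and Lebesgue measure on the second define $\|\cdot\|_p$, $\dist_p$ and $\ip\cdot\cdot$. Smoothness of a function on $\mathcal X$ refers to its $K^2$ functional components.

A \emph{window functional} is a process $w_t^k$ that is a fixed measurable function of $k$ and of the marks and ages $t-u$ of the points in $[t-A,t)$. Examples are $\lambda(f)$, $\lambda^0:=\lambda(f^0)$ and $n_t:=1+N([t-A,t))$. Note that $|\lambda(f)|\le n\|f\|_\infty$. We write
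\[
\sN_Tw=\frac1T\sum_k\int_0^Tw_t^k\,dN_t^k,\qquad \sQ_Tw=\frac1T\sum_k\int_0^Tw_t^k\,dt .
\]
Their expectations are $\sN w=\sQ[\lambda^0w]$ and $\sQ w=\sum_k\E_0w_0^k$. As in \cite{DR}, the prior may charge functions with negative values, and the log-likelihood is that of the ReLU model:
\[
L_T(f)=T\,\sN_T\log\lambda(f)_+-T\,\sQ_T\lambda(f)_+ .
\]

Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $T$ or on the dimension $j$. The symbol $\lessapprox$ allows an additional power of $\log T$. A quantity is \emph{negligible} if it is $O(T^{-m})$ for every $m$. We set
\[
\Lambda=e^{\sqrt{\log T}},\qquad \vs=\sqrt{j/T}.
\]
Thus $\Lambda$ grows faster than every power of $\log T$ and more slowly than every positive power of $T$.

\section{Semiparametric efficiency}\label{sec:eff}

\subsection{Information operators}

For a window functional $w$, define the operator $\Gamma_w$ by
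\[
\ip u{\Gamma_wv}=\sQ[w\lambda(u)\lambda(v)].
\]
The information operator is $\Gamma=\Gamma_{1/\lambda^0}$. We also need the restrictions of these operators to the following spaces. The index $j$ ranges over $\mathbb J$, which is either $\{1,2,\dots\}$ or $\{2^i:i\ge i_0\}$.

\begin{assumption}[B]
The space $\mathcal S_j$ has a basis $b_1,\dots,b_{j+c_0}$, with $c_0$ fixed, such that
\[
|b_i(x)|\le C\one_{|x-Ai/j|\le C/j},\qquad \Big\|\sum_i\theta_ib_i\Big\|_2^2\asymp\frac1j\sum_i\theta_i^2 .
\]
Moreover $1\in\mathcal S_j\subset\mathcal S_{2j}$, and $\dist_\infty(h,\mathcal S_j)\lesssim j^{-\beta}\|h\|_{C^\beta}$ for $h\in C^\beta([0,A])$.
\end{assumption}

Assumption (B) is in force throughout. It holds for regular histograms if $\beta\le1$, for B-splines of order at least $\beta$, and for boundary-corrected wavelets \cite{CDV} of regularity larger than $\beta$. In the last case the $b_i$ are the orthonormal scaling functions divided by $\sqrt j$. Let $\V_j=\R^K\times\mathcal S_j^{K^2}$, let $P_j$ be the orthogonal projection onto $\V_j$, and put $e_j=\|f^0-P_jf^0\|_2\lesssim j^{-\beta}$.

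The next lemma extends Lemmas 2.1, 2.4 and 4.1 of \cite{DR} to general weights and to the spaces $\V_j$.

\begin{lemma}\label{op}
Let $|w|\lesssim n^m$ for some $m$.
\begin{enumerate}
\item[(i)] There are a bounded function $q_w$ and an integral operator $\mathcal K_w$ with bounded kernel such that $\sQ[w\lambda(u)]=\ip{q_w}u$ and $\Gamma_wv=q_wv+\mathcal K_wv$.
\item[(ii)] If also $w\ge c\one_{n\le2}$, then $q_w\gtrsim1$ and $\ip v{\Gamma_wv}\gtrsim\|v\|_2^2$. The operators $\Gamma_w^{-1}$ and $G_w:=(P_j\Gamma_w|_{\V_j})^{-1}P_j$ are bounded on $L_2$ and on $L_\infty$.
\end{enumerate}
The bounds are uniform in $j$ and depend on $w$ only through the stated constants.
\end{lemma}

\subsection{Efficient estimators and pseudo-true parameters}

We consider $\psi(f)=\ip af$, with $a\in L_\infty(\mathcal X)$ and $a\ne0$. For $\nu_k$ and $\rho_{l,k}$, the components of $a$ are constant. The least favourable direction is $g=\Gamma^{-1}a$, and we put
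\[
V_0=\ip ag,\qquad W_T(v)=\sqrt T\big(\sN_T[\lambda(v)/\lambda^0]-\sQ_T\lambda(v)\big),\qquad \hat\psi_T=\psi(f^0)+\frac{W_T(g)}{\sqrt T}.
\]
By Section 2 of \cite{DR}, $W_T(g)$ converges in law to $\mathcal N(0,V_0)$, and a regular estimator is efficient exactly when it equals $\hat\psi_T+o_{\P_0}(T^{-1/2})$. The projection of $g$ on $\V_j$ for the inner product defined by $\Gamma$ is $g_j=G_{1/\lambda^0}a$.

We shall centre the posterior at a Kullback--Leibler projection of $f^0$ on $\V_j$. Since $\lambda(f)$ can be negative with small probability, the definition needs a regularization. Fix a smooth function $\Upsilon:\R\to(0,\infty)$, bounded together with its derivatives, such that $\Upsilon(x)=1/x$ for $x\ge\min_k\nu_k^0/2$.

\begin{lemma}\label{kl}
For $j$ large there is a unique $f_j\in\V_j$ with $\|f_j-f^0\|_\infty\le1$ such that
\begin{equation}\label{normal}
P_j\Gamma_{w_j}(f_j-f^0)=0,\qquad\text{where } w_j=\Upsilon(\lambda(f_j)).
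\end{equation}
It satisfies $\|f_j-f^0\|_2\asymp e_j$ and $\|f_j-f^0\|_\infty\lesssim j^{-\beta}\|\mathbf h^0\|_{C^\beta}$.
\end{lemma}

When the $h^0_{l,k}$ are bounded away from zero, \eqref{normal} is the first order condition for maximizing $\E_0L_T$ over $\V_j$.

\section{Main results for Bayesian inference}\label{sec:main}

We write $\mathcal L^\Pi(\cdot\mid N)$ for a posterior law. The \emph{BvM property} will mean
\begin{equation}\label{bvm}
\big\|\mathcal L^\Pi\big(\sqrt T(\psi(f)-\hat\psi_T)\mid N\big)-\mathcal N(0,V_0)\big\|_{TV}\xrightarrow{\P_0}0 .
\end{equation}

\subsection{Prior model}

Given $J=j$, the $\nu_k$ are i.i.d.\ with density $\pi_\nu$ on $(0,\infty)$. Independently, the coefficients of the functions $h_{l,k}\in\mathcal S_j$ are i.i.d.\ with density $\pi$ on $\R$. These are the coefficients in the basis $(b_i)$ or, for wavelet priors, in the orthonormal wavelet basis. For histograms the $b_i$ are the indicators of the bins. Both densities are positive and $C^1$, and $\pi$ is bounded.

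The dimension $J$ is either deterministic or \emph{hierarchical}, meaning that $\Pi_J(j)\asymp e^{-c_1j\log j}$ on $\mathbb J$ for some $c_1>0$. In the hierarchical case we also allow conditioning on $J\ge\Lambda$.

Finally, the law of $(J,f)$ is conditioned on $f\in\mathcal F$, where $\mathcal F$ is a Borel set containing an $L_\infty$-neighbourhood of $f^0$. The set $\mathcal F_R^e$ of \cite{DR} is an example. It is defined by $\nu_k>\max_l\|h_{l,k}^-\|_\infty$ for all $k$, together with a sufficiently large positive bound on the norm of the matrix $(\int h^+_{l,k})$.

For a fixed $\epsilon>0$, which may be arbitrarily small, let
\[
\J_T=\{j\in\mathbb J:\Lambda\le j\le T^{1-\epsilon}\}.
\]
For hierarchical priors we need the posterior to avoid very small dimensions.

\begin{assumption}[J]
$\Pi(J<\Lambda\mid N)\to0$ in $\P_0$-probability.
\end{assumption}

This is trivially true if the prior is conditioned on $J\ge\Lambda$. Without such conditioning we have the following criterion.

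\begin{lemma}\label{lemJ}
Assumption (J) holds if $\dist_1(f^0,\V_j)\gtrsim j^{-M}$ on $\mathbb J$ for some $M<\infty$. For histograms this is the case unless all the $h^0_{l,k}$ are constant.
\end{lemma}

\subsection{Posterior contraction in $L_2$ and $L_\infty$ norms}

Put $j_\beta=(T/\log T)^{1/(2\beta+1)}$ and $\varepsilon_T=j_\beta^{-\beta}$.

\begin{theorem}\label{contr}
\begin{enumerate}
\item[(i)] Outside an event of negligible probability,
\[
\max_{j\in\J_T}\Pi\Big(\|f-f_j\|_\infty>\Lambda^C\vs\ \text{ or }\ \|f-f_j\|_2>C\vs\sqrt{\log T}\ \Big|\ N,J=j\Big)
\]
is negligible.
\item[(ii)] For a hierarchical prior satisfying (J), we have $\Pi(J\le Cj_\beta,\ \|f-f^0\|_2\le C\varepsilon_T\mid N)\to1$ in $\P_0$-probability.
\end{enumerate}
\end{theorem}

Part (ii) holds for every $\beta>0$, whereas the $L_2$ rate in Theorem 3.1 of \cite{DR} needs $\beta>1/2$.

\subsection{The BvM property}

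\begin{theorem}\label{main}
Let $\beta>0$ and let $\pi,\pi_\nu$ be $C^2$. There are functions $\kappa_{j,T}$ of the data, satisfying $\P_0(\max_{j\in\J_T}|\kappa_{j,T}|\le C)\to1$, such that
\[
\max_{j\in\J_T}\big\|\mathcal L^\Pi\big(\sqrt T(\psi(f)-\hat\psi_T-\mathcal B_{j,T})\mid N,J=j\big)-\mathcal N(0,V_0)\big\|_{TV}\xrightarrow{\P_0}0,
\]
where
\begin{equation}\label{bias}
\mathcal B_{j,T}=\psi(f_j)-\psi(f^0)+\kappa_{j,T}\frac jT+\frac{W_T(g_j-g)}{\sqrt T}.
\end{equation}
The last term can be omitted if $a$ is H\"older continuous. For histograms, $\kappa_{j,T}$ converges in probability, uniformly over $\J_T$, to
\begin{equation}\label{kappa}
\kappa(f^0)=\frac1A\int_{[K]^2\times[0,A]}\Big(\frac{q_{\lambda(g)/(\lambda^0)^2}}{q_{1/\lambda^0}}+g\,\frac{\pi'}{\pi}(f^0)\Big).
\end{equation}
If the densities are only $C^1$, the same holds with $j$ restricted to $j\le\bar j_T$, for any $\bar j_T=o(\sqrt T)$.
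\end{theorem}

By Theorem \ref{contr}(ii), for a hierarchical prior satisfying (J) the posterior law of $\sqrt T(\psi(f)-\hat\psi_T-\mathcal B_{J,T})$ therefore tends to $\mathcal N(0,V_0)$ in total variation, for every $\beta>0$.

Suppose now that $a\in C^\alpha$ with $\alpha>0$, and let
\begin{equation}\label{gamma}
0<\gamma<1,\qquad\gamma\le\min(\alpha,2\beta).
\end{equation}
Proposition \ref{upper} below gives $|\psi(f_j)-\psi(f^0)|\lesssim j^{-\beta-\gamma}$, and the next statement follows at once.

\begin{corollary}\label{det}
A deterministic $J=j_T$ gives the BvM property if $j_T=o(\sqrt T)$ and $\sqrt T\,j_T^{-\beta-\gamma}\to0$. In particular $j_T\asymp\sqrt T/\log T$ does so whenever $\beta>1/3$ and $\alpha+\beta>1$.
\end{corollary}

\begin{theorem}\label{adapt}
Let $\beta\ge1/2$ and $a\in C^\alpha$ with $\alpha>1/2$. Every hierarchical prior satisfying (J) has the BvM property.
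\end{theorem}

For $\beta>1/2$ we have $\sqrt T\varepsilon_T^2\to0$. Theorem \ref{adapt} then extends, in the bounded Lipschitz metric, to functionals of the form $\psi(f^0)+\ip a{f-f^0}+O(\|f-f^0\|_2^2)$. The conditions for the BvM property in Corollaries 3.3 and 3.4 of \cite{DR} force $J$ to exceed a positive power of $T$ under the posterior. They therefore imply (J), and Conjecture 1 of \cite{DR} is not needed for those conclusions.

\subsection{Sharpness for random histogram priors}

\begin{theorem}\label{sharp}
Let $K=A=1$ and $\psi(f)=\int h$. Consider a histogram prior with any $C^2$ densities $\pi,\pi_\nu$ as above and $\mathcal F=\mathcal F_R^e$.
\begin{enumerate}
\item[(i)] For every deterministic choice $j_T\in\J_T$ there is an $f^0$ satisfying (S) with $\beta=1/3$ at which \eqref{bvm} fails, even in the bounded Lipschitz metric.
\item[(ii)] For a hierarchical prior and every $\beta\in(0,1/2)$ there is an $f^0$ satisfying (S) and (J) such that
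\[
\Pi\big(\sqrt T|\psi(f)-\psi(f^0)|\le M\mid N\big)\xrightarrow{\P_0}0\quad\text{for every }M.
\]
At this $f^0$, equal-tailed credible intervals of any fixed level have coverage tending to zero.
\end{enumerate}
\end{theorem}

\section{Regularity of the least favourable direction}\label{sec:reg}

In general $g$ is no smoother than $\mathbf h^0$, because $q_{1/\lambda^0}(x)$ depends on the value $f^0(x)$. We work instead with the least favourable direction for the weight $w_j$, and with its residual:
\[
v_j=G_{w_j}a,\qquad r_j=a-\Gamma_{w_j}v_j .
\]
Since $P_jr_j=0$, equation \eqref{normal} gives the exact identity
\begin{equation}\label{ident}
\psi(f_j)-\psi(f^0)=\ip{r_j}{f_j-f^0}=-\ip{r_j}{f^0-P_jf^0}.
\end{equation}
The function $\Gamma_{w_j}v_j$ depends on $x$ in two ways. It depends smoothly on $f_j(x)$ and $v_j(x)$, and to first order this part lies in $\V_j$; this resembles superapproximation in finite element analysis \cite{NS}. It also depends on $x$ through the Palm distribution, and this part is a convolution, with twice the smoothness of $\mathbf h^0$.

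\begin{proposition}\label{upper}
Let $a\in C^\alpha$ and let $\gamma$ satisfy \eqref{gamma}. For $j$ large, $\|r_j\|_\infty\lesssim j^{-\gamma}$, $\|g_j-g\|_\infty\lesssim j^{-\gamma/2}$, and
\begin{align}
|\psi(f_j)-\psi(f^0)|&\lesssim j^{-\gamma}e_j,\label{b1}\\
|\psi(f_j)-\psi(f_{2j})|&\lesssim(j^{-\gamma}+e_j)\|f_j-f_{2j}\|_2.\label{b2}
\end{align}
\end{proposition}

The bound \eqref{b1} is attained at the critical smoothness.

\begin{proposition}\label{lower}
Let $K=A=1$ and $\psi(f)=\int h$, and use histograms. Let $j_1\ge2$ and $j_{m+1}\ge j_m^4$. There is an $f^0$ satisfying (S) with $\beta=1/3$, and with $\|h^0\|_\infty$ arbitrarily small, such that
\[
\liminf_m j_m|\psi(f_{j_m})-\psi(f^0)|>0.
\]
\end{proposition}

\section{Discussion}\label{sec:disc}

For $\nu$ and $\rho$, the two thresholds come from the two deterministic orders in \eqref{bias}. The dimension term requires $J\ll\sqrt T$. When $\beta<1/2$, the approximation term requires $J^{3\beta}\gg\sqrt T$. These requirements are compatible exactly when $\beta>1/3$. An adaptive prior can select $J\asymp j_\beta$, which meets the first requirement exactly when $\beta\ge1/2$.

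Theorem \ref{sharp} concerns histogram priors, and its first part concerns dimensions in $\J_T$. It does not rule out other priors or corrected posteriors below these thresholds. Our proofs use local bases and the concavity of $L_T$. They do not cover Fourier bases, or wavelet series composed with a nonlinear link, which the abstract theorem of \cite{DR} allows when $\beta>1/2$.

\section{Proofs of Section \ref{sec:eff}}\label{pf:eff}

We use the following theorem of \cite{DMS}. If a symmetric matrix has bounded bandwidth and spectrum in $[c,C]$, then the entries of its inverse are $O(e^{-c'|i-i'|})$, with constants independent of its size. Apply it to $(j\int qb_ib_{i'})$, where $q\asymp1$. It shows that the $L_2(q)$-orthogonal projection $P_j^q$ onto $\mathcal S_j$ satisfies
\begin{equation}\label{kernel}
|P_j^qu(s)|\lesssim\int_0^A je^{-cj|s-s'|}|u(s')|\,ds'.
\end{equation}
It also shows that $\|v\|_\infty\asymp\max_i|\theta_i|\asymp j\max_i|\ip v{b_i}|$ for $v=\sum\theta_ib_i$.

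\begin{proof}[Proof of Lemma \ref{op}]
(i) In the notation of the Appendix, formula \eqref{palm} gives $\sQ[w\lambda(u)]=\ip{q_w}u$ with
\[
q_w(k)=\E_0w_0^k,\qquad q_w(l,k,s)=\cR_{l,s}\big[w_0^k(\cdot+\delta_{-s,l})\big].
\]
This function is bounded because local counts have all moments.

Expand the product $\lambda(u)\lambda(v)$. Its diagonal terms add up to $\lambda(uv)$ and give multiplication by $q_w$. The terms pairing a background coordinate with a point have kernel $q_w$. For the terms pairing two distinct points, apply \eqref{palm} to the later point and then to the earlier one. This gives $\E_0[n_0^m\sum_{t\ne t'}\varphi(t,t')]\lesssim\iint\varphi$ for $\varphi\ge0$, the sum being over points in $[-A,0)$. Hence these terms also have a bounded kernel.

(ii) The window is empty with positive probability. By \eqref{palm}, $q_{\one\{n=2\}}(l,k,s)$ is at least $\nu_l^0\,\P_0(n_0=1)\,\P(\cC_{0,l}=\emptyset)>0$. Thus $q_w\gtrsim1$, and for $v=(\xi,\mathbf u)$,
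\[
\ip v{\Gamma_wv}\gtrsim\sum_k\xi_k^2+\sum_{l,k}\int(\xi_k+u_{l,k})^2\gtrsim\|v\|_2^2 .
\]
This is the argument of \cite[Lemma 2.1]{DR}, and it gives the $L_2$ bounds.

If $v=\Gamma_w^{-1}y$, then $v=(y-\mathcal K_wv)/q_w$. If $v=G_wy$, then, componentwise,
\begin{equation}\label{galerkin}
v=P_j^{q_w}\big[(y-\mathcal K_wv)/q_w\big].
\end{equation}
In both cases $\|\mathcal K_wv\|_\infty\lesssim\|v\|_2\lesssim\|y\|_\infty$. With \eqref{kernel}, this gives the $L_\infty$ bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kl}]
For $f\in\V_j$ with $\|f-f^0\|_\infty\le1$, let $w=\Upsilon(\lambda(f))$ and $F(f)=G_w\Gamma_wf^0$. By Lemma \ref{op}, $G_w\Gamma_w$ is a uniformly bounded projection onto $\V_j$ in $L_p$ for $p=2,\infty$. Hence $\|F(f)-f^0\|_p\lesssim\dist_p(f^0,\V_j)$. For a second such $f'$, with weight $w'$,
\[
F(f)-F(f')=G_w\Gamma_{w-w'}\big(f^0-F(f')\big),\qquad|w-w'|\lesssim n\|f-f'\|_\infty .
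\]
So $F$ is $O(j^{-\beta})$-Lipschitz in $L_\infty$. For large $j$ it is a contraction of its domain, and its fixed point is $f_j$.
\end{proof}

\section{Proofs of Section \ref{sec:main}}

We work on the event where $\sup_{t\in[0,T]}n_t\le\log^2T$ and where the bounds of Section \ref{sec:tech} hold for all $j\in\J_T$ and all the weights used below. Its complement has negligible probability. All estimates are uniform in $j\in\J_T$, and gradients refer to the $L_2$ inner product of $\V_j$. For hierarchical priors we take $\epsilon<\min\{1/2,\,2\beta/(2\beta+1)\}$.

For $\iota=(l,k,i)$, let $b_\iota\in\V_j$ have $b_i$ as its $(l,k)$ component and vanish elsewhere. For $v\in\V_j$ with background coordinates $\xi_k$ and coefficients $\theta_\iota$, set
\[
\cH(v)=\sum_k\chi(\xi_k)+\frac1j\sum_\iota\chi(\theta_\iota),\qquad\chi(x)=\sqrt{1+x^2}-1 .
\]
The function $\chi$ is convex and $\chi(Cx)\le C^2\chi(x)$ for $C\ge1$. Its convex conjugate is at most $y^2$ on $[-1,1]$, so
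\begin{equation}\label{young}
xy\le c\chi(x)+y^2/c\qquad\text{if }|y|\le c.
\end{equation}
We have $\cH(v)\gtrsim\chi(\|v\|_1)$ by Jensen's inequality, and $\cH(v)\asymp\|v\|_2^2$ if $\|v\|_\infty\lesssim1$.

\subsection{Proofs of the posterior contraction results}

\emph{The prior.} Let $p_j$ be the prior density of these coordinates before conditioning on $\mathcal F$. For $f'\in\V_j$ in a small fixed $L_\infty$-neighbourhood of $f^0$,
\begin{equation}\label{prior}
p_j(f')\ge T^{-Cj},\qquad\|\nabla\log p_j(f')\|_2\lesssim j,\qquad p_j(f)\le T^{Cs}p_j(f'),
\end{equation}
where $f$ is any element of $\V_j$ obtained from $f'$ by changing $s$ of the coefficients $\theta_\iota$. If the densities are $C^2$, then also $\|\nabla^2\log p_j(f')\|\lesssim j$. Indeed, the coefficients of $f'$ lie in a fixed compact set, and $\pi$ is bounded. For wavelet priors we also use that changing one $\theta_\iota$ changes $O(\log j)$ wavelet coefficients.

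\emph{The likelihood.} If $\|f'-f^0\|_\infty\le\log^{-3}T$, then $\lambda(f')\ge\min_k\nu^0_k/2$ on $[0,T]$. Use $\lambda_+\ge\lambda$, the inequality $x-\log(1+x)_+\gtrsim\chi(x)$, and Lemma \ref{huber}. For every $v\in\V_j$ they give
\begin{equation}\label{concave}
L_T(f'+v)-L_T(f')\le\ip{\nabla L_T(f')}v-cT\cH(v).
\end{equation}
Let $S=T^{-1}\nabla L_T(f_j)$, so that $\ip Sv=\sN_T[w_j\lambda(v)]-\sQ_T\lambda(v)$. By \eqref{normal}, the right side has expectation $\sQ[\lambda(v)(w_j\lambda(f_j)-1)]$. This is negligible for bounded $v$, since the integrand vanishes unless $n\gtrsim j^\beta$. With the notation and bounds of Lemma \ref{quad},
\begin{equation}\label{score}
\|S-Z_{w_j}\|_\infty\lessapprox T^{-1/2},\qquad\|S\|_\infty\lessapprox\vs,\qquad\|S\|_2\lesssim\vs .
\end{equation}
Now \eqref{concave} and \eqref{young}, applied to each coordinate, give
\begin{equation}\label{global}
L_T(f)\le L_T(f_j)+Cj-cT\cH(f-f_j)\qquad\text{for all }f\in\V_j.
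\end{equation}
Near $f'$ as above, changing every coordinate by at most $T^{-2}$ changes $L_T$ by at most one. Hence $m_j=\int_{\mathcal F\cap\V_j}e^{L_T}p_j$ satisfies
\begin{equation}\label{marg}
-Cj\log T\le\log m_j-L_T(f_j)\le Cj .
\end{equation}

\begin{proof}[Proof of Theorem \ref{contr}(i)]
By \eqref{global} and \eqref{marg}, the set
\[
\mathcal A=\{f:\cH(f-f_j)\le C\vs^2\log T\}
\]
has posterior mass at least $1-T^{-j}$. It suffices to prove the $L_\infty$ bound, since the $L_2$ bound then follows on $\mathcal A$. We use a Peierls-type argument: resetting a suitable set of large coordinates gains much more likelihood than it costs in entropy.

\emph{Step 1: choice of the coordinates.} Let $f\in\mathcal A$, and let $(\xi,\theta)$ be the coordinates of $f-f_j$. Then $|\xi_k|\lessapprox\vs$ and $|\theta_\iota|\le2T$. Put $s(\tau)=\#\{\iota:|\theta_\iota|>\tau\}$ and $m=\lceil3/\epsilon\rceil$, and suppose that $s(\Lambda^{2m+1}\vs)\ge1$. Since $s(\Lambda\vs)\le Cj$, there is a first level $\tau\in\{\Lambda^2\vs,\Lambda^4\vs,\dots,\Lambda^{2m}\vs\}$ with
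\begin{equation}\label{level}
s(\tau/\Lambda)\le(Cj)^{1/m}s(\Lambda\tau)\le s(\Lambda\tau)/\vs .
\end{equation}
Choose a constant $D$ such that $b_ib_{i'}=0$ for $|i-i'|>D$. Call $(l,k,i)$ and $(l,k,i')$ adjacent if $|i-i'|\le D$. Take the connected components of $\{\iota:|\theta_\iota|>\tau\}$ that contain an index with $|\theta_\iota|>\Lambda\tau$. Let $I$ be the union of the integer intervals that they span, and let $\partial I$ be the set of elements of $I$ adjacent to $I^c$.

A fraction at least $1/D$ of the indices in $I$ have $|\theta_\iota|>\tau$, and $|\partial I|\lesssim s(\Lambda\tau)$. Outside $I$ we have $|\theta_\iota|\le\Lambda\tau$, and even $|\theta_\iota|\le\tau$ if $\iota$ is adjacent to $I$. Moreover
\begin{equation}\label{Sigma}
\Sigma:=\sum_{\iota\in I}\chi(\theta_\iota)\gtrsim\tau^2|I|+\Lambda^2\tau^2s(\Lambda\tau).
\end{equation}

\emph{Step 2: the gain.} Let $v=\sum_{\iota\in I}\theta_\iota b_\iota$ and $f'=f-v$. Then $\|f'-f_j\|_\infty\lesssim\Lambda\tau$, so \eqref{concave} applies. Put $y_\iota=(j/T)\ip{\nabla L_T(f')}{b_\iota}$. With the matrix $M$ of Lemma \ref{conc}, whose row sums are bounded by \eqref{C2},
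\[
|y_\iota|=j\Big|\ip S{b_\iota}-\sN_T\frac{\lambda(b_\iota)\lambda(f'-f_j)}{\lambda(f_j)\lambda(f')}\Big|\lessapprox\vs+\sum_{\iota'\notin I}M_{\iota\iota'}|\theta_{\iota'}| .
\]
Let $M^\circ$ be $M$ with the entries of adjacent pairs set to zero, and let $I'=\{\iota:|\theta_\iota|>\tau/\Lambda\}$. For $\iota\in I$ we obtain
\[
|y_\iota|\lessapprox\tau/\Lambda+\tau\one_{\iota\in\partial I}+\Lambda\tau(M^\circ\one_{I'})_\iota .
\]
In particular $y_\iota=o(1)$. The entries of $\E_0M^\circ$ are $O(1/j)$ by Lemma \ref{op}(i). Removing boundedly many diagonals preserves the bound of Lemma \ref{conc}, so $\|M^\circ-\E_0M^\circ\|\lessapprox\vs$. Since $f\in\mathcal A$ and $\tau\ge\Lambda^2\vs$, we also have $|I'|/j\lessapprox\Lambda^{-2}$. By \eqref{level} and \eqref{Sigma},
\[
\sum_{\iota\in I}y_\iota^2\lessapprox\frac{\tau^2}{\Lambda^2}|I|+\tau^2|\partial I|+\Lambda^2\tau^2\vs^2|I'|\lesssim(\Lambda^{-2}+\vs)\Sigma .
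\]
Thus \eqref{concave} and \eqref{young} give
\[
L_T(f)\le L_T(f')-c\Sigma/\vs^2\le L_T(f')-\Lambda|I|.
\]

\emph{Step 3: summation.} Fix a nonempty set $I$, and consider the $f$ that produce it. Let $f''$ be obtained from $f'$ by adding to its coordinates in $I$ any vector of $[0,T^{-2}]^I$. Then $f''\in\mathcal F$, and \eqref{prior} gives
\[
e^{L_T(f)}p_j(f)\le e^{1-\Lambda|I|}T^{C|I|}e^{L_T(f'')}p_j(f'').
\]
Average over $f''$. Then integrate over $(\theta_\iota)_{\iota\in I}\in[-2T,2T]^I$ and over the other coordinates, which $f$ and $f''$ share. The posterior mass of the $f$ that produce $I$ is at most $(T^Ce^{-\Lambda})^{|I|}$. There are at most $(Cj)^s$ sets of size $s$, so the sum over $I$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contr}(ii)]
Take $j\asymp j_\beta$. The inequality $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, together with \eqref{C1}, gives
\[
L_T(f_j)-L_T(f^0)\ge\sqrt T\,W_T(f_j-f^0)-CTj^{-2\beta}\ge-Cj_\beta\log T .
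\]
By \eqref{marg}, $\Pi_J(j)m_je^{-L_T(f^0)}\ge e^{-Cj_\beta\log T}$. On the other hand $\E_0[m_{j'}e^{-L_T(f^0)}]\le1$ for every $j'$, because a likelihood ratio has mean at most one. Markov's inequality and the tail of $\Pi_J$ show that $\Pi(J>C'j_\beta\mid N)\to0$ for $C'$ large.

Next let $j$ and $j'=2^ij$ belong to $\J_T$, with $i\ge0$. Apply \eqref{global} in $\V_{j'}$ to $f_j$. With \eqref{marg}, this gives
\[
\Pi(J=j\mid N)\le\frac{\Pi_J(j)m_j}{\Pi_J(j')m_{j'}}\le\exp\big(Cj'\log T-cT\|f_j-f_{j'}\|_2^2\big).
\]
Under (J), the posterior of $J$ therefore concentrates on the set $\J_T^*$ of those $j\in[\Lambda,C'j_\beta]$ for which
\begin{equation}\label{lepski}
\|f_j-f_{j'}\|_2^2\le C''j'\log T/T\qquad\text{for all }j'=2^ij\in\J_T,\ i\ge0.
\end{equation}
Taking $j'\asymp j_\beta$ gives $\|f_j-f^0\|_2\lesssim\varepsilon_T$ on $\J_T^*$. Part (i) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemJ}]
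For $j<\Lambda$, choose $j'=2^ij\asymp T^{1/3}$. Every $f\in\V_j$ satisfies $\|f-f_{j'}\|_1\gtrsim\Lambda^{-M}$. By \eqref{global} and \eqref{marg} in $\V_{j'}$,
\[
\Pi(J=j\mid N)\le\exp(CT^{1/3}\log T-cT\Lambda^{-2M}),
\]
and (J) follows.

Now let $h\in C^\beta$ be nonconstant, with $\beta\le1$. Its oscillation on one of the $j$ bins is at least $c/j$. Hence $h$ differs from any given constant by at least $c/(4j)$ on a subinterval of that bin whose length is of order $j^{-1/\beta}$. Thus $\dist_1(h,\mathcal S_j)\gtrsim j^{-1-1/\beta}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $B=\{f\in\V_j:\|f-f_j\|_\infty\le2\Lambda^C\vs\}$, with $C$ from Theorem \ref{contr}(i). This is a convex subset of $\mathcal F$, and it suffices to study the posterior conditioned on $B$. Denote its expectation by $E$, and put $\delta=f-f_j$ and $\ell=L_T+\log p_j$.

Let $X$ be a vector field on $B$ whose size and Lipschitz constant are polynomial in $T$. Then
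\begin{equation}\label{ibp}
E\big[\operatorname{div}X+\ip X{\nabla\ell}\big]\quad\text{is negligible.}
\end{equation}
To see this, integrate by parts after multiplying $X$ by a Lipschitz cutoff that vanishes on $\partial B$ and equals one on the ball of half the radius. The additional terms are polynomially bounded and are supported on a set of negligible mass.

Put $w^*=\lambda^0w_j^2$, $\Gamma^*=\Gamma_{w^*}$, $G^*=G_{w^*}$ and $g^*=G^*a$. Since $|w^*-1/\lambda^0|\lesssim n^2j^{-\beta}$ and $g^*-g_j=G^*(\Gamma-\Gamma^*)g_j$, we have
\begin{equation}\label{gstar}
\|g^*\|_\infty\lesssim1,\qquad\|g^*-g_j\|_\infty\lesssim j^{-\beta},\qquad\|g_j-g\|_2\lesssim\|g-P_jg\|_2\to0 .
\end{equation}
In particular $V^*:=\ip a{g^*}\to V_0$.

\emph{Step 1: posterior moments.} For $v\in\V_j$ and $f\in B$,
\begin{equation}\label{grad}
T^{-1}\ip{\nabla L_T(f)}v=\ip Sv-\sN_T[w_j^2\lambda(v)\lambda(\delta)]+\sN_T\Big[\frac{w_j^2\lambda(v)\lambda(\delta)^2}{\lambda(f)}\Big].
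\end{equation}
On $B$ we have $\sup_{t\in[0,T]}|\lambda_t(\delta)|=o(1)$. So \eqref{C3} and \eqref{prior} give, in $L_2$,
\begin{equation}\label{lin}
T^{-1}\nabla\ell=S-P_j\Gamma^*\delta+o(\|\delta\|_2)+O(\vs^2).
\end{equation}
Apply \eqref{ibp} with $X=\delta$, and then with constant fields. Using \eqref{score}, we obtain
\begin{equation}\label{mom}
E\|\delta\|_2^2\lesssim\vs^2,\qquad\|E\delta-G^*S\|_2=o(\vs).
\end{equation}

\emph{Step 2: the remainder.} Define
\[
R(f)=T^{-1}\ip{\nabla\ell(f)}{g^*}+\psi(\delta)-\ip S{g^*},\qquad\kappa_{j,T}=ER/\vs^2 .
\]
Let $w'=w_j^2\lambda(g^*)$. Since $\psi(\delta)=\ip{g^*}{\Gamma^*\delta}=\sN[w'\lambda(\delta)]$, formula \eqref{grad} yields
\begin{equation}\label{R}
R=-\ip{Z_{w'}}\delta+\sN_T[w'\lambda(\delta)^2/\lambda(f)]+T^{-1}\ip{\nabla\log p_j(f)}{g^*}.
\end{equation}
Hence $|R|\lesssim\vs^2+\|\delta\|_2^2$. Therefore $E|R|\lesssim\vs^2$, and $\kappa_{j,T}$ is bounded. We claim that
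\begin{equation}\label{fluct}
E|R-ER|=o(T^{-1/2}).
\end{equation}
This is already proved if $j=o(\sqrt T)$. If the densities are $C^2$, then \eqref{C3} gives $-T^{-1}\nabla^2\ell=P_j\Gamma^*+o(1)$ in operator norm, uniformly on $B$. It follows that $\sup_B\|\nabla R\|_2=o(1)$ and $-\nabla^2\ell\ge cT$. For such a density on a convex set, the Brascamp--Lieb inequality \cite{BL} states that $\operatorname{Var}R\le(cT)^{-1}E\|\nabla R\|_2^2$. This proves \eqref{fluct}.

\emph{Step 3: Gaussian approximation.} Let $Y=\sqrt T(\psi(\delta)-\ip S{g^*}-ER)$. For a bounded Lipschitz function $\varphi$, formula \eqref{ibp} with $X=T^{-1/2}\varphi(Y)g^*$ shows that
\[
E[V^*\varphi'(Y)-Y\varphi(Y)]+\sqrt T\,E[\varphi(Y)(R-ER)]
\]
is negligible. By Stein's lemma \cite{Ross}, the total variation distance from the law of $Y$ to $\mathcal N(0,V^*)$ is at most a constant times the supremum of $|E[V^*\varphi'(Y)-Y\varphi(Y)]|$ over $\|\varphi\|_\infty,\|\varphi'\|_\infty\le1$. By \eqref{fluct} this distance tends to zero.

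Up to a negligible term, $\ip S{g^*}-T^{-1/2}W_T(g_j)$ equals
\[
(\sN_T-\sN)\big[w_j\lambda(g^*)-\lambda(g_j)/\lambda^0\big]-(\sQ_T-\sQ)\lambda(g^*-g_j).
\]
Both integrands are $O(n^2j^{-\beta})$, so this is $o(T^{-1/2})$ by \eqref{C1}. We have proved the approximation with the bias \eqref{bias}. If $a$ is H\"older continuous, Proposition \ref{upper} and \eqref{C1} give $|W_T(g_j-g)|\lessapprox j^{-\gamma/2}$, so this term is $o(1)$.

\emph{Step 4: the constant.} Let $w''=\lambda^0w_jw'$, and let $t_j$ be the trace of $G^*\Gamma_{w''}$ on $\V_j$. By \eqref{mom}, \eqref{score} and Lemma \ref{quad},
\[
E\ip{Z_{w'}}\delta=\ip{Z_{w'}}{G^*Z_{w_j}}+o(\vs^2)=t_j/T+o(\vs^2).
\]
By \eqref{C3}, the second term in \eqref{R} is $\ip\delta{\Gamma_{w''}\delta}+o(\|\delta\|_2^2)$. Use \eqref{ibp} with $X=G^*\Gamma_{w''}\delta$, then \eqref{lin}, \eqref{mom} and Lemma \ref{quad}:
\[
E\ip\delta{\Gamma_{w''}\delta}=t_j/T+\ip S{G^*\Gamma_{w''}G^*S}+o(\vs^2)=2t_j/T+o(\vs^2).
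\]
Therefore
\[
\kappa_{j,T}=j^{-1}\big(t_j+E\ip{\nabla\log p_j}{g^*}\big)+o(1).
\]

For histograms, $P_j\Gamma_w$ acts on $\V_j$ as multiplication by $P_jq_w$ plus an operator of bounded Hilbert--Schmidt norm. So $G^*\Gamma_{w''}$ is multiplication by $P_jq_{w''}/P_jq_{w^*}$ plus such an operator, whose trace is $O(\sqrt j)$. With integrals over $[K]^2\times[0,A]$, we get
\[
\frac{t_j}j=\frac1A\int\frac{P_jq_{w''}}{P_jq_{w^*}}+o(1),\qquad\frac{\ip{\nabla\log p_j(f)}{g^*}}j=\frac1A\int g^*\frac{\pi'}\pi(f)+o(1).
\]
The map $w\mapsto q_w$ is linear and $\|q_w\|_1\le\sQ[n|w|]$. By \eqref{gstar}, it follows that $q_{w''}\to q_{\lambda(g)/(\lambda^0)^2}$ and $q_{w^*}\to q_{1/\lambda^0}$ in $L_1$. These functions are bounded, and $q_{w^*}\gtrsim1$. This proves \eqref{kappa}.\qed

\subsection{Proof of Theorem \ref{adapt}}

The posterior of $J$ concentrates on $\J_T^*$. On this set $j\lesssim\sqrt{T/\log T}$ and $e_j\lesssim(\log T/T)^{1/4}$. By Theorem \ref{main}, it suffices to show that $\psi(f_j)-\psi(f^0)=o(T^{-1/2})$ uniformly on $\J_T^*$.

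Choose $\gamma>1/2$ in \eqref{gamma}, and then $\vartheta$ with $1/(1+2\gamma)<\vartheta<1/2$. For every $j\ge T^\vartheta$, \eqref{b1} gives the bound $j^{-\gamma-1/2}=o(T^{-1/2})$.

For smaller $j\in\J_T^*$, let $j^+$ be the first of the integers $2^ij$ that is at least $T^\vartheta$. Sum \eqref{b2} over $j'=j,2j,\dots,j^+/2$ and use \eqref{lepski}:
\begin{align*}
\sqrt T|\psi(f_j)-\psi(f_{j^+})|&\lesssim\sqrt{\log T}\sum_{j'}\sqrt{j'}\,\big((j')^{-\gamma}+e_j\big)\\
&\lesssim\sqrt{\log T}\,\big(\Lambda^{1/2-\gamma}+T^{\vartheta/2}(\log T/T)^{1/4}\big)\to0 .
\end{align*}
The previous bound applies at $j^+$, which completes the proof.\qed

\subsection{Proof of Theorem \ref{sharp}}

Fix $\nu^0>0$ with $1/\nu^0+\pi'(0)/\pi(0)\ne0$. By \eqref{kappaP} below, $\kappa(\nu^0,h^0)\ne0$ whenever $\|h^0\|_\infty$ is small enough.

(i) Suppose first that $\limsup j_T/\sqrt T>0$, and take $f^0=(\nu^0,0)$. Then $f_j=f^0$. Theorem \ref{main} approximates the posterior in \eqref{bvm} by a Gaussian law with mean $(\kappa(f^0)+o_{\P_0}(1))j_T/\sqrt T$, which does not tend to zero.

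Suppose instead that $j_T=o(\sqrt T)$. Choose $T_m\to\infty$ so that $j_m=j_{T_m}$ satisfies the growth condition of Proposition \ref{lower}, and take the $f^0$ given there. Along $T_m$, the mean of the approximating Gaussian law has modulus at least $c\sqrt{T_m}/j_m-o_{\P_0}(1)$, which tends to infinity.

(ii) Take $h^0=\eta\bar h$, where $\bar h(x)=\sum_{i\ge0}2^{-i\beta}(1+\cos(2\pi2^ix))$ and $\eta>0$ is so small that $\kappa(f^0)\ne0$. Then $h^0\in C^\beta$, and (J) holds by Lemma \ref{lemJ}. The total variation of $P_j\bar h$ is $O(j^{1-\beta})$. Integration by parts gives
\[
\int_0^1(\bar h-P_j\bar h)(x)\cos(2\pi2^ix)\,dx\ge2^{-i\beta-1}-Cj^{1-\beta}2^{-i}.
\]
Choosing $2^i\in[Dj,2Dj]$ with $D$ large shows that $e_j\gtrsim j^{-\beta}$.

Theorem \ref{contr}(ii) now gives $J\asymp j_\beta$ with posterior probability tending to one. For such $j$, \eqref{b1} with $\gamma=2\beta$ bounds the approximation bias by $Cj^{-3\beta}=o(j/T)$. The bias is therefore $(\kappa(f^0)+o_{\P_0}(1))J/T$. It has a fixed sign, and $j_\beta/\sqrt T\to\infty$. Since $\sqrt T(\hat\psi_T-\psi(f^0))$ is tight, both assertions follow from Theorem \ref{main}.\qed

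\section{Proofs of Section \ref{sec:reg}}

\subsection{A smoothing property of the Palm distribution}\label{sec:smooth}

Fix $\zeta\in(0,1/2)$ with $\zeta\le\beta$, and put $d_t=|t|+1/j$. We call a function $u$ on $\mathcal X$ \emph{$\eta$-regular} if
\[
|u(l,k,s)-u(l,k,s')|\lesssim\eta\,d_{s-s'}^{\zeta}+d_{s-s'}^{1/2}.
\]
For $f,v$ bounded on $\mathcal X$ and $(y,z)$ in a bounded set, define the following function of the configuration:
\[
\Psi_{y,z}=\Upsilon\big(\lambda_0^k(f)+y\big)\big(\lambda_0^k(v)+z\big).
\]
By \eqref{palm}, for $x=(l,k,s)$,
\begin{equation}\label{rep}
\Gamma_{\Upsilon(\lambda(f))}v(x)=\cR_{l,s}\Psi_{f(x),v(x)} .
\end{equation}

\begin{lemma}\label{smooth}
For $\Psi=\Psi_{y,z}$ and $s,s'\in[0,A]$, we have $|\cR_{l,s}\Psi-\cR_{l,s'}\Psi|\lesssim|s-s'|^\zeta$. If $f$ and $v$ are $1$-regular, this difference is $O(d_{s-s'}^{2\zeta})$.
\end{lemma}

\begin{proof}
Put $t=-s$ and $t'=-s'$. The difference equals
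\[
\E\big[(\lambda^l_t(f^0)-\lambda^l_{t'}(f^0))\Psi(N+\cC_{t,l})\big]+\E\big[\lambda^l_{t'}(f^0)\big(\Psi(N+\cC_{t,l})-\Psi(N+\cC_{t',l})\big)\big].
\]
Apply \eqref{palm} to the sum defining the difference of intensities in the first term.

For the second term, let $\cC^p$, $p\in[0,1]$, consist of a Poisson process with intensities $ph^0_{l,m}(\cdot-t)+(1-p)h^0_{l,m}(\cdot-t')$, $m\in[K]$, and of all its descendants. We differentiate in $p$. The derivative of a Poisson expectation is the expected effect of adding one point, integrated against the derivative of the intensity \cite[Chapter 19]{LP}. Here this follows by differentiating the Poisson series, since the intensities are finite and $\Psi$ grows polynomially. The derivative of the intensity has integral zero, so the term without the added point drops out. Altogether,
\begin{equation}\label{conv}
\begin{aligned}
\cR_{l,s}\Psi-\cR_{l,s'}\Psi={}&\sum_m\int\big(h^0_{m,l}(t-u)-h^0_{m,l}(t'-u)\big)U_m(u)\,du\\
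&+\sum_m\int\big(h^0_{l,m}(u-t)-h^0_{l,m}(u-t')\big)\tilde U_m(u)\,du,
\end{aligned}
\end{equation}
where, with an independent progeny $\cC'_{u,m}$,
\begin{align*}
U_m(u)&=\E\big[\lambda_u^m(f^0)\Psi(N+\cC_{t,l}+\delta_{u,m}+\cC'_{u,m})\big],\\
\tilde U_m(u)&=\int_0^1\E\big[\lambda^l_{t'}(f^0)\Psi(N+\cC^p+\delta_{u,m}+\cC'_{u,m})\big]\,dp .
\end{align*}
Only $u\in[-2A,A]$ matters, and we set these functions to zero elsewhere. They are bounded, which proves the first assertion.

Let $\sigma_u$ denote translation by $u$. By stationarity, each of these functions has the form $U(u)=\E[X\Psi(\omega+\sigma_u\omega')]$. Here the weight $X$ and the configurations $\omega,\omega'$ do not depend on $u$, and the local counts have bounded moments of every order. Write $\Delta_\tau U=U(\cdot+\tau)-U$. If $f$ and $v$ are $\eta$-regular, any function of this form satisfies
\begin{equation}\label{modulus}
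\|\Delta_\tau U\|_2\lesssim(\E X^2)^{1/2}\big(\eta d_\tau^\zeta+d_\tau^{1/2}\big)\qquad(\tau>0).
\end{equation}
For $\tau\ge1$ this follows from boundedness. For $\tau<1$, fix a realization and let $\bar n-1$ be the number of points of $\omega$ and $\omega'$ in $[-3A-1,3A+1]$. The values of $u$ for which a shift by $\tau$ moves a point across an end of $[-A,0)$, or moves $u$ across an end of $[-2A,A]$, have measure $O(\bar n\tau)$. For the other values, $\Psi$ changes by $O(\bar n^2(\eta d_\tau^\zeta+d_\tau^{1/2}))$. Minkowski's inequality and the Cauchy--Schwarz inequality give \eqref{modulus}.

Now let $h\in C^\zeta([0,A])$, extended by zero, and suppose that $U$ is bounded with $\|\Delta_\tau U\|_2\lesssim\eta d_\tau^\zeta+d_\tau^{1/2}$. Since $\zeta<1/2$, we have $\|\Delta_\tau h\|_2\lesssim\|h\|_{C^\zeta}\tau^\zeta$. For $F=h*U$,
\[
\|\Delta_\tau^2F\|_\infty\le\|\Delta_\tau h\|_2\|\Delta_\tau U\|_2,\qquad\Delta_\tau F=\tfrac12\Delta_{2\tau}F-\tfrac12\Delta_\tau^2F.
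\]
Iterating the identity gives
\begin{equation}\label{marchaud}
\|\Delta_\tau F\|_\infty\le\sum_{i\ge0}2^{-i-1}\|\Delta^2_{2^i\tau}F\|_\infty\lesssim\|h\|_{C^\zeta}\big(\eta d_\tau^{2\zeta}+d_\tau^{\zeta+1/2}\big).
\end{equation}
The same holds for the reflection of $h$. Apply this with $\eta=1$ to each term of \eqref{conv}.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}

Take $\zeta=\gamma/2$. For $w=\Upsilon(\lambda(f))$ and $x=(l,k,s)$, we have $\mathcal K_wv(x)=\cR_{l,s}\Psi_{f(x),0}$. Also $q_w(x)=\cR_{l,s}\Psi_{f(x),1}$ when $v$ is replaced by zero. By the first part of Lemma \ref{smooth}, for bounded $v$ both functions are in $C^\zeta$ if $f=f^0$. They are $1$-regular if $f=f_j$, since $f_j$ is $1$-regular by Lemma \ref{kl}.

With $f=f^0$ we obtain $g=(a-\mathcal K_wg)/q_w\in C^\zeta$. The projections in \eqref{kernel} reproduce constants, so $\|g_j-g\|_\infty\lesssim\dist_\infty(g,\V_j)\lesssim j^{-\zeta}$. With $f=f_j$, formulas \eqref{galerkin} and \eqref{kernel} show that $v_j$ is within $O(j^{-\zeta})$ of a $1$-regular function. Hence $v_j$ is itself $1$-regular.

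Now take $(f,v)=(f_j,v_j)$. Fix $x=(l,k,s)$ and let $x'=(l,k,s')$ vary. By \eqref{rep}, the second part of Lemma \ref{smooth}, and a Taylor expansion in $(y,z)$ around $(f_j(x),v_j(x))$,
\begin{align*}
r_j(x')&=a(x)-\cR_{l,s}\Psi_{f_j(x'),v_j(x')}+O(d_{s-s'}^{2\zeta})\\
&=c_x+c_x'f_j(x')+c_x''v_j(x')+O(d_{s-s'}^{2\zeta}).
\end{align*}
As a function of $s'$, the sum of the first three terms belongs to $\mathcal S_j$. Since $r_j=(I-P_j)r_j$, estimate \eqref{kernel} gives $|r_j(x)|\lesssim j^{-2\zeta}$. The background coordinates of $r_j$ vanish. This proves the bound on $r_j$, and \eqref{b1} follows from \eqref{ident}.

Finally, use \eqref{normal} at $j$ and at $2j$, noting that $v_j\in\V_{2j}$:
\[
\psi(f_j-f_{2j})=\ip{r_j}{f_j-f_{2j}}+\ip{v_j}{\Gamma_{w_j-w_{2j}}(f^0-f_{2j})}.
\]
The last term is bounded by $C\sQ[n|\lambda(f_j-f_{2j})|\,|\lambda(f^0-f_{2j})|]\lesssim\|f_j-f_{2j}\|_2\,e_{2j}$. This proves \eqref{b2}.\qed

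\subsection{Comparison with a Poisson process}

Let $K=A=1$, $a=(0,1)$ and $\|h^0\|_\infty\lesssim\eta$, with $\eta$ small and $\nu^0$ fixed. The constants in Lemma \ref{op} are uniform in $\eta$. So are those in Lemmas \ref{kl} and \ref{smooth} and in Proposition \ref{upper}, when $\|h^0\|_{C^\beta}$ is bounded. Indeed, their proofs use only this bound and upper bounds on the moments of the cluster size.

On $[-1,0)$, each of $N$, $N+\cC_{t}$ and $N+\cC^p$ coincides with the Poisson process of immigrants with probability $1-O(\eta)$. Moreover $\lambda(f)=\nu^0+O(\eta n)$ if $\|f-f^0\|_\infty\lesssim\eta$. For such $f$, the Cauchy--Schwarz inequality and \eqref{rep} give
\begin{equation}\label{GammaP}
\|\Gamma_{\Upsilon(\lambda(f))}-\Gamma^P\|_{L_\infty\to L_\infty}\lesssim\sqrt\eta,\qquad\Gamma^P(\xi,u)=\Big(\frac\xi{\nu^0}+\int u,\ \ \xi+\nu^0\!\int u+u\Big).
\end{equation}
Since $\Gamma^P(-\nu^0,1)=a$, we have $g=(-\nu^0,1)+O(\sqrt\eta)$. The same comparison gives $q_{1/\lambda^0}=1+O(\sqrt\eta)$ and $q_{\lambda(g)/(\lambda^0)^2}=1/\nu^0+O(\sqrt\eta)$ on $[0,1]$. If $\pi$ is $C^2$, we conclude that
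\begin{equation}\label{kappaP}
\kappa(f^0)=\frac1{\nu^0}+\frac{\pi'(0)}{\pi(0)}+O(\sqrt\eta).
\end{equation}

\subsection{Proof of Proposition \ref{lower}}

Take $\nu^0=1$, $\zeta=1/3$ and $h^0=\eta\bar h$, where
\[
\bar h=\sum_mj_m^{-1/3}(2+\phi_{j_m}),\qquad\phi_j(x)=\cos(\pi jx)+\sin(\pi jx).
\]
The series is lacunary, so $\bar h\in C^{1/3}$, and $\bar h\ge0$. Let $j=j_m$. Denote the functional component of $f_j$ by $h_j$, and that of $v_j$ by $\bar v_j$. By Lemma \ref{kl}, $h_j$ is $O(\eta)$ and $\eta$-regular.

Since $P_j\Gamma^P(I-P_j)=0$, equation \eqref{normal} gives $f_j-P_jf^0=G_{w_j}(\Gamma_{w_j}-\Gamma^P)(f^0-P_jf^0)$. Similarly $v_j-(-1,1)=G_{w_j}(\Gamma^P-\Gamma_{w_j})(-1,1)$. By \eqref{GammaP},
\begin{equation}\label{close}
\|h_j-P_jh^0\|_\infty\lesssim\eta^{3/2}j^{-1/3},\qquad\|v_j-(-1,1)\|_\infty\lesssim\sqrt\eta .
\end{equation}

\emph{Step 1: the oscillation of $\bar v_j$.} Form $\Psi_{y,z}$ with $(f,v)=(f_j,v_j)$. We have $\Upsilon(1)=1$ and $\Upsilon'(1)=-1$, and $\lambda(-1,1)$ has mean zero under the Poisson law. For $y=O(\eta)$ and bounded $z$, the Poisson comparison therefore gives
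\begin{equation}\label{derivs}
\nabla_{y,z}\,\E\Psi_{y,z}(\omega)=(-z,1)+O(\sqrt\eta),\qquad\omega\in\{N+\cC_t,\ N+\cC^p\}.
\end{equation}
The same holds for $\cR_s\Psi_{y,z}$. By Proposition \ref{upper} and Lemma \ref{smooth},
\[
\cR_s\Psi_{h_j(s'),\bar v_j(s')}=1+O(d_{s-s'}^{2/3})\qquad\text{for all }s,s'.
\]
Subtract the case $s'=s$ and use \eqref{derivs} with $z=1+O(\sqrt\eta)$:
\[
\bar v_j(s')-\bar v_j(s)=(1+O(\sqrt\eta))\big(h_j(s')-h_j(s)\big)+O(d_{s-s'}^{2/3}).
\]
Hence $\bar v_j$ is $\eta$-regular and $\bar v_j-h_j$ is $\eta^{3/2}$-regular.

\emph{Step 2: the oscillation of the residual.} Let $s,s'$ lie in the same bin, and apply \eqref{conv} to $\Psi=\Psi_{h_j(s),\bar v_j(s)}$. Call a bounded function $U$ \emph{small} if $\|\Delta_\tau U\|_2\lesssim\eta^{3/2}d_\tau^{1/3}+d_\tau^{1/2}$ for all $\tau>0$.

In $U_1$ and $\tilde U_1$, first replace the intensity factor by $1$, and then delete $\cC'_u$. Both changes are small by \eqref{modulus}. In the first the weight is $X=\lambda^0-1$, and in the second it is $X=\one\{\cC'_0\ne\emptyset\}$; in both cases $\E X^2\lesssim\eta$.

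What remains has the form $\E\Psi(\omega+\delta_u)$, with $\omega$ as in \eqref{derivs}, averaged over $p$ in the case of $\tilde U_1$. It is constant for $u\in[-2,1]\setminus[-1,0)$. For $u=-x\in[-1,0)$ it equals
\[
\E\Psi_{h_j(s)+h_j(x),\ \bar v_j(s)+\bar v_j(x)}(\omega).
\]
By \eqref{derivs}, the gradient in $(h_j(x),\bar v_j(x))$ is $(-2,1)+O(\sqrt\eta)$. By Step 1, the expression is $-h_j(x)$ plus an $\eta^{3/2}$-regular function. Thus both $U_1$ and $\tilde U_1$ differ from $u\mapsto-h_j(-u)$, extended by zero, by a small function. With $F(s)=\int_0^1h^0(|s-x|)h_j(x)\,dx$, estimate \eqref{marchaud} gives
\[
r_j(s)-r_j(s')=F(s)-F(s')+O(\eta^{5/2}j^{-2/3}+j^{-5/6}).
\]
By \eqref{close}, we may replace $h_j$ by $P_jh^0$ in $F$ within the same error. The function $h^0-P_jh^0$ is $O(\eta j^{-1/3})$ and has mean zero on each bin. So \eqref{ident} yields
\begin{equation}\label{cubic}
\psi(f_j)-\psi(f^0)=-\eta^3\mathcal T(\bar h,\bar h,\bar h)+O(\eta^{7/2}j^{-1}+j^{-7/6}),
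\end{equation}
where
\[
\mathcal T(u_1,u_2,u_3)=\int_0^1\!\!\int_0^1u_1(|s-x|)\,P_ju_2(x)\,(u_3-P_ju_3)(s)\,dx\,ds .
\]

\emph{Step 3: the cubic term.} Write $\bar h=h_{\rm lo}+j^{-1/3}\phi_j+h_{\rm hi}$. Here $h_{\rm lo}$ is bounded and $O(j^{1/6})$-Lipschitz, and $\|h_{\rm hi}\|_\infty\lesssim j^{-4/3}$. Terms of $\mathcal T$ containing $h_{\rm hi}$ are $O(j^{-4/3})$.

If $h_{\rm lo}$ is the first or second argument, the inner integral is $O(j^{1/6})$-Lipschitz in $s$. For the second argument this holds because $P_jh_{\rm lo}$ has total variation $O(j^{1/6})$. Such terms are $O(j^{1/6-1-1/3})$. The remaining term containing $h_{\rm lo}$ is $O(j^{-2/3+1/6-1})$. Hence
\[
j\mathcal T(\bar h,\bar h,\bar h)=\mathcal T(\phi_j,\phi_j,\phi_j)+o(1).
\]

We have $P_j\phi_j(x)=\frac2\pi\operatorname{sgn}\sin(\pi jx)$. Over an interval $I$, its integral against $\sin(\pi jx)$ is $4|I|/\pi^2+O(1/j)$, and its integral against $\cos(\pi jx)$ is $O(1/j)$. The addition formulas give
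\[
\int_0^1\phi_j(|s-x|)P_j\phi_j(x)\,dx=\frac4{\pi^2}\big(\sin(\pi js)+(1-2s)\cos(\pi js)\big)+O(1/j).
\]
Consequently
\[
\mathcal T(\phi_j,\phi_j,\phi_j)\longrightarrow\frac4{\pi^2}\Big(\frac12-\frac4{\pi^2}\Big)>0 .
\]
For every sufficiently small $\eta>0$, the first term in \eqref{cubic} therefore dominates as $m\to\infty$.\qed

\section{Technical lemmas}\label{sec:tech}

In this section $j\in\J_T$, and each bound holds outside an event of uniformly negligible probability. The window functionals $w,w'$ may depend on $j$ and satisfy $|w|+|w'|\lesssim n^m$ for a fixed $m$.

\subsection{Bernstein-type inequalities}

\begin{lemma}\label{conc}
For all $\iota$, and simultaneously for all $u,v\in\V_j$,
\begin{align}
|(\sN_T-\sN)w|+|(\sQ_T-\sQ)w|&\lessapprox T^{-1/2},\label{C1}\\
\sN_T[n^m\lambda(|b_\iota|)]&\lesssim1/j,\label{C2}\\
|(\sN_T-\sN)[w\lambda(u)\lambda(v)]|&\lessapprox\vs\|u\|_2\|v\|_2,\label{C3}\\
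|(\sQ_T-\sQ)[w\lambda(b_\iota)]|&\lessapprox j^{-1}T^{-1/2}.\label{C4}
\end{align}
The matrix $M_{\iota\iota'}=j\sN_T[\lambda(|b_\iota|)\lambda(|b_{\iota'}|)]$ satisfies $\|M-\E_0M\|\lessapprox\vs$ in operator norm.
\end{lemma}

\begin{proof}
We use a blocking argument as in \cite{RBR}. Delete all clusters with more than $\log^2T$ points. Divide $[0,T]$ into equal blocks of length between $2A\log^2T$ and $3A\log^2T$. Integrals of window functionals over blocks of the same parity are then independent. Replace a block integral by zero if the block, extended by $A$ to the left, contains more than $\log^4T$ points. By the exponential moments recalled in the Appendix, these modifications change the sums with negligible probability. By the Cauchy--Schwarz inequality, they change the means negligibly.

The matrix Bernstein inequality \cite[Theorem 1.4]{Tropp} applies to independent centred symmetric $p\times p$ matrices with $\|Y_i\|\le b$. It states that
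\[
\P\Big(\Big\|\sum Y_i\Big\|\ge x\Big)\le2p\exp\Big(-\frac{x^2/2}{\|\sum\E Y_i^2\|+bx/3}\Big).
\]
Let $F$ be a window functional with values in the positive semidefinite matrices of size $p\lesssim j$, with $\|F\|\le Dn^{m'}$ and $1\le D\lesssim j$. Its modified block integrals $Y$ satisfy $\|Y\|\le b$ with $b\lessapprox D$, and $\E Y^2\preceq b\,\E Y$. Hence
\[
\|(\sN_T-\sN)F\|\lessapprox\sqrt{D\|\sN F\|/T}+D/T,
\]
and likewise for $\sQ$.

By splitting $w$ into its positive and negative parts, we may assume $w\ge0$. The scalar case gives \eqref{C1}. It also gives \eqref{C2}, where the mean is $O(1/j)$ by Lemma \ref{op}. For \eqref{C3}, take for $F$ the matrix of $w\lambda(u)\lambda(v)$ in an orthonormal basis of $\V_j$. Then $D\lesssim j$ because $\|v\|_\infty\lesssim\sqrt j\|v\|_2$, and $\|\sN F\|\lesssim1$ by Lemma \ref{op}. The matrix $M$ is treated in the same way. In \eqref{C4} the block integrals are $\lessapprox\|b_\iota\|_1\lesssim1/j$, and Hoeffding's inequality applies.
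\end{proof}

\subsection{Quadratic forms and curvature}

Define $Z_w\in\V_j$ by $\ip{Z_w}v=(\sN_T-\sN)[w\lambda(v)]$ for $v\in\V_j$. Define $Z'_w$ in the same way with $\sQ$ in place of $\sN$.

\begin{lemma}\label{quad}
We have $\|Z_w\|_\infty\lessapprox\vs$ and $\|Z_w'\|_\infty\lessapprox T^{-1/2}$. If $D$ is a deterministic symmetric operator on $\V_j$, bounded in $L_\infty$ uniformly in $j$, then
\[
\ip{Z_w}{DZ_{w'}}=T^{-1}\tr\big(DP_j\Gamma_{\lambda^0ww'}|_{\V_j}\big)+o(\vs^2).
\]
In particular $\|Z_w\|_2\lesssim\vs$.
\end{lemma}

\begin{proof}
The bound on $Z'_w$ follows from \eqref{C1} and \eqref{C4}. Let $x_t^k\in\V_j$ represent $v\mapsto\lambda_t^k(v)$, so that $\|x\|_\infty\lesssim jn$. Put $d\tilde N_t^k=dN_t^k-\lambda_t^k(f^0)dt$ and $M_t^w=\sum_k\int_0^tw^kx^k\,d\tilde N^k$. Then $Z_w=T^{-1}M_T^w+Z'_{\lambda^0w}$.

We use Bernstein's inequality for martingales \cite{DvZ}. If a martingale $Y$ starts at zero and has jumps bounded by $b$, then
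\[
\P\Big(\sup_{t\le T}|Y_t|\ge y,\ \langle Y\rangle_T\le\sigma^2\Big)\le2\exp\Big(-\frac{y^2/2}{\sigma^2+by/3}\Big).
\]
Multiply the predictable integrand by $\one\{n\le\log^2T\}$. The martingale $\ip{M_t^w}{b_\iota}$ then has jumps $\lessapprox1$ and predictable variation $\lessapprox T/j$. The background coordinates have predictable variation $\lessapprox T$. Hence $\sup_{t\le T}\|M_t^w\|_\infty\lessapprox\sqrt{jT}$, which gives the bound on $Z_w$.

The product formula gives
\[
\ip{M_T^w}{DM_T^{w'}}=T\,\sN_T\big[ww'\ip x{Dx}\big]+\sum_k\int_0^T\big(w'\lambda(DM^w_{t-})+w\lambda(DM^{w'}_{t-})\big)^k_t\,d\tilde N^k_t .
\]
The last integrand is $\lessapprox\sqrt{jT}$. Truncating it at that level and using Bernstein's inequality again, we find that the integral is $\lessapprox T\sqrt j$. Since $|\ip x{Dx}|\lesssim jn^2$, \eqref{C1} shows that the first term differs from its mean $T\tr(DP_j\Gamma_{\lambda^0ww'})$ by $\lessapprox j\sqrt T$. After division by $T^2$, these errors and the contributions of $Z'$ are all $\lessapprox\vs^2j^{-1/2}$. They are $o(\vs^2)$ because $j\ge\Lambda$.
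\end{proof}

\begin{lemma}\label{huber}
Simultaneously for all $v\in\V_j$, we have $\sN_T[\one_{n\le2}\,\chi(\lambda(v))]\gtrsim\cH(v)$.
\end{lemma}

\begin{proof}
Let $v$ have coordinates $(\xi,\theta)$, and put $u=\sum\theta_\iota b_\iota$. By \eqref{C1}, the events with an empty window give $\sN_T[\one_{n=1}\chi(\lambda(v))]\gtrsim\sum_k\chi(\xi_k)$.

The matrix $\hat G_{\iota\iota'}=j\sN_T[\one_{n=2}\lambda(b_\iota)\lambda(b_{\iota'})]$ is banded, because the window contains a single point. Its spectrum lies in some $[c,C]$, by \eqref{C3} and the lower bound on $q_{\one\{n=2\}}$ in Section \ref{pf:eff}. So $\hat G^{-1}$ has bounded absolute row and column sums. Now $\theta=\hat G^{-1}z$, with $z_\iota=j\sN_T[\one_{n=2}\lambda(b_\iota)\lambda(u)]$. Apply Jensen's inequality twice, using \eqref{C2} the second time:
\[
\sum_\iota\chi(\theta_\iota)\lesssim\sum_\iota\chi(z_\iota)\lesssim j\sum_\iota\sN_T\big[\one_{n=2}\lambda(|b_\iota|)\chi(\lambda(u))\big]\lesssim j\,\sN_T\big[\one_{n=2}\chi(\lambda(u))\big].
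\]
It remains to note that $\chi(\lambda^k(u))\lesssim\chi(\lambda^k(v))+\chi(\xi_k)$.
\end{proof}

\appendix
\section{Palm distributions}

In the cluster representation \cite{HO}, immigrants of type $k$ arrive as a Poisson process of rate $\nu_k^0$. A point $(t,l)$ has children of type $k$ according to a Poisson process of intensity $h^0_{l,k}(\cdot-t)$. The branching process is subcritical with Poisson offspring, so the size of a cluster has an exponential moment. The length of a cluster is at most $A$ times its size. Consequently, counts in bounded intervals have an exponential moment, and a bounded interval is empty with positive probability.

Let $\cC_{t,l}$ be the set of strict descendants of a point $(t,l)$, taken independent of $N$. For measurable $\Psi\ge0$,
\begin{equation}\label{palm}
\E_0\int\Psi(t,N-\delta_{t,l})\,dN_t^l=\int\E\big[\lambda_t^l(f^0)\,\Psi(t,N+\cC_{t,l})\big]\,dt .
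\end{equation}
Indeed, the intensity is additive in the history. Given the past and a point at $(t,l)$, the future is therefore distributed as the future given the past alone, superposed with an independent $\cC_{t,l}$. Conditioning at each point of $N^l$ replaces the integrand by the conditional expectation of $\Psi(t,N+\cC_{t,l})$ given the strict past of $t$. This process is predictable, so $dN_t^l$ can be replaced by $\lambda_t^l(f^0)dt$. Formulas of this kind, obtained by adding a point to the Poisson embedding, are developed in \cite{HRR}.

For a function $\Psi$ of the configuration in $[-A,0)$, we write
\[
\cR_{l,s}\Psi=\E\big[\lambda^l_{-s}(f^0)\,\Psi(N+\cC_{-s,l})\big].
\]
By \eqref{palm}, this is the reduced Palm expectation at $(-s,l)$ multiplied by the mean intensity of $N^l$. The mark is omitted from the notation when $K=1$.

\end{document}
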